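\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{What the observed luminosity of spherical accretion determines about the Bardeen black hole and other static black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when two static spherical black holes can produce the same image of optically thin spherical accretion, if the radial emissivity is unknown. For static accretion, and for infalling accretion whose emission decays rapidly, this happens if and only if the shadow radii agree. For infalling accretion with extended emission, such as any integrable power law, it happens if and only if the shadow radii agree and the expansions of $g_{tt}$ in $1/r$ agree to all orders. One such image therefore determines both an analytic metric with $g_{tt}g_{rr}=-1$ and the whole emissivity profile. In particular, it fixes the mass and the monopole charge of a Bardeen black hole. For the usual emission laws, we also prove that the infalling Bardeen image lies at a positive distance from the set of all Schwarzschild images with the same shadow. Every static Bardeen image, in contrast, is exactly a Schwarzschild image.
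\end{abstract}

\section{Introduction}

The Event Horizon Telescope has resolved a bright ring around a dark region at the center of M87 \cite{EHT}. The edge of a black hole shadow is fixed by the spacetime, but in spherical symmetry it supplies only one number, and different black holes can share it \cite{Lima}. Further information has to come from the distribution of brightness. This also depends on the emitting matter, and it has been questioned whether gravity can be tested while the emission is uncertain \cite{Gralla}.

Optically thin spherical accretion is the standard setting in which to study this problem \cite{Falcke,Bambi,Narayan}. Bauer et al.\ found that the intensity profile is more sensitive to the emission model than to the metric \cite{Bauer}. Kocherlakota and Rezzolla showed numerically that combining several image features constrains metrics with a few parameters, for prescribed emission laws \cite{KR}. The work closest to ours is that of Lara, V\"olkel and Barausse \cite{Lara}, who reconstructed the metric and the emissivity together in a linearized numerical model with static emitters. They succeeded when the emissivity was restricted to a power law, and met degeneracies when both functions were free. An analogous problem in tomography is to recover both a source and an attenuation, and there the radial case is known to be degenerate \cite{Stefanov}.

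The regular black hole of Bardeen \cite{Bardeen,ABG} is a natural test case. He, Guo, Tan and Li computed its images for several emission models and proposed the luminosity as a way to distinguish it from the Schwarzschild black hole \cite{He}. Liu, Liao and Zhang recently compared regular black holes with nearly equal shadow radii, and found different intensity profiles \cite{Liu}. For spherical accretion, both works fix the emissivity to be $1/r^2$. They leave open whether another emissivity could erase the difference. We answer this question for static and for freely falling matter, without linearizing and without parametrizing either the metric or the emissivity. The main finding is that the Doppler effect of extended infalling matter removes the degeneracy for all analytic metric functions.

Section 2 describes the light rays and the intensity, and states the main theorem. Section 3 treats static accretion and reduces the infalling image to two Volterra equations. Section 4 proves the uniqueness result and its converse. Section 5 applies them to the Bardeen black hole, and Section 6 contains our conclusions. We use $G=c=1$.

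\section{Null geodesics and the observed intensity}

We consider the metrics
\begin{equation}
ds^2=-A(r)dt^2+B(r)dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad r>r_h>0,
\end{equation}
with the following properties.
\begin{itemize}
\item[(H1)] $A$ and $AB$ are smooth functions of $1/r\in[0,1/r_h]$, with $AB>0$. At infinity, $AB\to1$ and $A=1-2M/r+O(r^{-2})$ with $M>0$. Moreover, $0<A<1$ for $r>r_h$, $A(r_h)=0$ and $A'(r_h)>0$.
\item[(H2)] The potential $V=A/r^2$ has exactly one critical point $r_p$, and $V''(r_p)<0$.
\end{itemize}
The shadow radius is $b_p=V(r_p)^{-1/2}$. We call the black hole \emph{analytic} if $A$ is real analytic in $1/r\in[0,1/r_h)$.

The Bardeen metric has
\begin{equation}
A=\frac1B=1-\frac{2Mr^2}{(r^2+g^2)^{3/2}},\qquad
V'=\frac{2}{r^3}\left[\frac{3Mr^4}{(r^2+g^2)^{5/2}}-1\right].
\end{equation}
For $0\le g<4M/(3\sqrt3)$ it is analytic and satisfies (H1). The bracket is positive at $r_h$, increases for $r<2g$, has negative derivative for $r>2g$, and tends to $-1$. Hence (H2) holds as well.

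A photon of unit energy and impact parameter $b$ obeys $dr/d\lambda=\pm\mu/\sqrt{AB}$, where $\mu=\sqrt{1-b^2V}$. Let the matter be transparent and radiate isotropically in its rest frame, with emissivity $j(r)$. The intensity seen by a distant observer is
\begin{equation}
I(b)=\int_{\rm ray}\chi^p j\,d\lambda=\int_{\rm ray}\chi^p\,w\,\frac{|dr|}{\mu},\qquad w=j\sqrt{AB},\label{I}
\end{equation}
where $\chi$ is the redshift factor. The frequency-integrated intensity has $p=3$, whatever the emitted spectrum \cite{Bambi,KR}. The specific intensity for a spectrum $\nu^{-k}$ has $p=2+k$. We fix any $p>0$. For static matter, and for matter falling radially from rest at infinity, one has respectively
\begin{equation}
\chi=\sqrt A,\qquad\qquad \chi=\frac{A}{1\pm v\mu},\quad v=\sqrt{1-A}.
\end{equation}
The upper sign applies on the outgoing part of the ray. The static and infalling formulas of \cite{He} are the cases $(p,w)=(2,r^{-2})$ and $(3,Ar^{-2})$.

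The function $B$ enters only through $w$, which we also call the emissivity. We say that $w$ is \emph{admissible} if it is continuous, nonnegative and integrable on $[r_h,\infty)$, positive at $r_p$, and smooth on some interval $[r_h,r_1)$. Unless stated otherwise, an \emph{image} is the function $I(b)$, $b\ne b_p$, of an admissible emissivity. We call $w$ \emph{localized} if $\int r^nw\,dr<\infty$ for all $n$, and \emph{extended} otherwise. Every emissivity with a power-law tail is extended.

Two things can be read directly from an image. The first is $b_p$. Indeed, $I$ is locally bounded away from $b_p$, while Fatou's lemma and $w(r_p)>0$ give $I\to\infty$ as $b\uparrow b_p$. The second is whether $w$ is extended. For large $b_0$ and $n\geq1$, Eq.~(\ref{I}) and Tonelli's theorem show that $\int_{b_0}^\infty b^{n-1}I\,db$ converges exactly when $\int r^nw\,dr$ does. We can therefore speak of extended and localized images.

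\begin{theorem}\label{main}
Consider two black holes satisfying (H1) and (H2), and mark the second with a tilde.
\begin{itemize}
\item[(a)] They have a common static image if and only if $b_p=\tilde b_p$. In that case all their static images are common.
\item[(b)] They have a common localized infalling image if and only if $b_p=\tilde b_p$.
\item[(c)] They have a common extended infalling image if and only if $b_p=\tilde b_p$ and $A-\tilde A=O(r^{-n})$ for every $n$.
\item[(d)] If both are analytic, and $w$, $\tilde w$ produce the same extended infalling image, then $r_h=\tilde r_h$, $A=\tilde A$ and $w=\tilde w$.
\end{itemize}
\end{theorem}

We have already seen that $b_p=\tilde b_p$ is necessary. From now on we choose units with $b_p=\tilde b_p=1$. The letters $c$ and $C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$.

\section{Image of the black hole with spherical accretion}

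\subsection{The image with static spherical accretion flow}

By (H2), $\zeta=\operatorname{sgn}(r-r_p)\sqrt{1-V}$ is a diffeomorphism from $[r_h,\infty)$ onto $[-1,1)$. Hence $\phi=\tilde\zeta^{-1}\circ\zeta$ is an increasing diffeomorphism with $\tilde V\circ\phi=V$. It preserves $\mu$ and the turning points, and $\tilde A(\phi)/A=\phi^2/r^2$. Given an admissible $w$, define
\begin{equation}
\tilde w(\phi(r))=\left(\frac{r}{\phi(r)}\right)^p\frac{w(r)}{\phi'(r)}.\label{static}
\end{equation}
Then $\tilde w$ is admissible and $\tilde A^{p/2}\tilde w\,d\phi=A^{p/2}w\,dr$. The integrals (\ref{I}) agree for every $b$, which proves Theorem \ref{main}(a).

\subsection{The image with infalling spherical accretion flow}

For infalling matter this substitution fails, because it does not preserve $v$. We use $x=V(r)\in(0,1)$ as a coordinate. It has an outer branch $r_o(x)>r_p$ and an inner branch $r_i(x)<r_p$. For $\sigma=o,i$, let
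\begin{equation}
v_\sigma(x)=v(r_\sigma),\qquad \rho_\sigma(x)=\left.\frac{A^pw}{|V'|}\right|_{r_\sigma},\qquad \omega_\sigma(x)=x^{-p}\rho_\sigma=\left.\frac{r^{2p}w}{|V'|}\right|_{r_\sigma}.\label{dens}
\end{equation}
The densities $\rho_\sigma$ are integrable, and $\omega_i$ is smooth near $x=0$. We have $\sup v_o<1$ and $\inf v_i>0$. Near $x=0$, the function $v_o^2=2M\sqrt x+O(x)$ is smooth in $\sqrt x$. With the kernel
\begin{equation}
K(v,s)=\frac{1}{\sqrt{1-s}\,\big(1+v\sqrt{1-s}\big)^p},
\end{equation}
Eq.~(\ref{I}) becomes
\begin{align}
I(b)&=\int_0^{1/b^2}\big[K(v_o,b^2x)+K(-v_o,b^2x)\big]\rho_o\,dx, &&b>1,\label{out}\\
I(b)&=\sum_{\sigma}\int_0^1K(v_\sigma,b^2x)\,\rho_\sigma\,dx, &&b<1.\label{in}
\end{align}

We now remove the velocity from these kernels. Let $F={}_2F_1$, $\alpha=p/2$, $\beta=(p+1)/2$ and $\gamma=p+1$, and define
\begin{equation}
f(\xi)=F(\alpha,\beta;1;\xi)=\sum_{n\geq0} f_n\xi^n,\qquad f_n=\frac{(p)_{2n}}{4^n\,n!^2},\qquad \Phi(a,t)=a\,f'\big(a(1-t)\big).
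\end{equation}

\begin{lemma}\label{id}
For $0<v<1$,
\begin{align}
\frac{K(v,s)+K(-v,s)}2&=K(0,s)+\int_1^{1/s}t^{-3/2}\Phi(v^2,1/t)K(0,st)\,dt, &&0<s<1,\label{id1}\\
K(v,s)&=K(1,s)+\int_0^1t^p\,\Phi(1-v^2,t)K(1,st)\,dt, &&s<1.\label{id2}
\end{align}
All Taylor coefficients of $K(1,s)$ at $s=0$ are positive.
\end{lemma}

\begin{proof}
The coefficient of $v^{2n}$ on the left of (\ref{id1}) is $(1-s)^{n-1/2}(p)_{2n}/(2n)!$. For $n\ge1$, the substitution $\tau=1/t$ gives the coefficient on the right as
\[
nf_n\int_s^1(1-\tau)^{n-1}(\tau-s)^{-1/2}d\tau=f_n\frac{4^nn!^2}{(2n)!}(1-s)^{n-1/2}.
\]
The two agree.

For (\ref{id2}), put $a=1-v^2$. We use the classical formula $F(\alpha,\beta;\gamma;X)=2^p(1+\sqrt{1-X})^{-p}$ \cite{DLMF}, which gives
\[
K(v,s)=2^{-p}(1-s)^{-1/2}F\big(\alpha,\beta;\gamma;s+a(1-s)\big).
\]
The Taylor series in $a$ converges for $|a|<1$. By Euler's transformation \cite{DLMF}, its $n$th coefficient is
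\begin{multline*}
\frac{(\alpha)_n(\beta)_n}{2^p\,n!\,(\gamma)_n}(1-s)^{n-1/2}F(\alpha+n,\beta+n;\gamma+n;s)\\
=\frac{(\alpha)_n(\beta)_n}{2^p\,n!\,(\gamma)_n}F(\gamma-\alpha,\gamma-\beta;\gamma+n;s).
\end{multline*}
(This expansion is a case of a classical reduction of Appell's $F_3$.) The case $n=0$ reads $K(1,s)=2^{-p}F(\gamma-\alpha,\gamma-\beta;\gamma;s)$, which proves the last assertion. For $n\ge1$, termwise beta integration shows that the coefficient equals $nf_n\int_0^1t^p(1-t)^{n-1}K(1,st)\,dt$. This holds for $|s|<1$, and so for all $s<1$ by analyticity. Summing these positive terms gives (\ref{id2}).
\end{proof}

Define the Volterra operators
\begin{align}
(\mathcal K\rho)(u)&=u^{-3/2}\int_0^ux^{1/2}\,\Phi\big(v_o(x)^2,x/u\big)\rho(x)\,dx,\\
(\mathcal L_\sigma\omega)(u)&=\int_u^1x^{-1}\,\Phi\big(1-v_\sigma(x)^2,u/x\big)\omega(x)\,dx,
\end{align}
and the functions
\begin{equation}
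P=(1+\mathcal K)\rho_o,\qquad Q=(1+\mathcal L_o)\omega_o+(1+\mathcal L_i)\omega_i .
\end{equation}
We insert Lemma \ref{id} into (\ref{out}) and (\ref{in}), put $u=xt$, and apply Tonelli's theorem. The result is
\begin{align}
I&=2\int_0^{1/b^2}\frac{P(u)\,du}{\sqrt{1-b^2u}}, &&b^2>1,\label{NP}\\
I&=\int_0^1K(1,b^2u)\,u^pQ(u)\,du, &&b^2<1.\label{NQ}
\end{align}
These kernels no longer depend on the metric. Eq.~(\ref{NP}) is an Abel transform, which is injective on locally finite measures on $[0,1)$. The Taylor coefficients of (\ref{NQ}) give all moments of the finite measure $u^pQ\,du$ on $[0,1]$, and so determine it. Therefore
\begin{equation}
I=\tilde I\quad\Longleftrightarrow\quad P=\tilde P\ \text{ and }\ Q=\tilde Q.\label{equiv}
\end{equation}

Since $1-v_i^2=xr_i^2$, the kernel of $\mathcal L_i$ equals $r_i^2f'\big(r_i^2(x-u)\big)$. It is continuous on $0\le u\le x\le1$ together with all its $u$-derivatives, and it is smooth for $x<1$. In particular, it has no singularity at the horizon $x=0$.

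\section{Recovering the spacetime from the infalling image}

\subsection{The intensity outside the shadow}

We compare the two spacetimes through
\begin{equation}
\Delta(x)=\tilde v_o(x)^2-v_o(x)^2=O(\sqrt x).
\end{equation}
Near infinity $\sqrt x$ is a smooth coordinate, and $1/r=\sqrt{x/(1-v_o^2)}$. So the Taylor series of $v_o^2$ in $\sqrt x$ and that of $A$ in $1/r$ determine each other. If the series of $A$ and $\tilde A$ agree, then $\Delta$ is \emph{flat}: it and all its derivatives are $O(x^n)$ for every $n$. If they differ, then for some integer $\kappa\geq1$,
\begin{equation}
\Delta\sim\Delta_0\,x^{\kappa/2}\quad(x\to0),\qquad \Delta_0\ne0.\label{lead}
\end{equation}

Put $\delta=\tilde\rho_o-\rho_o$. The condition $P=\tilde P$ reads $(1+\tilde{\mathcal K})\delta=(\mathcal K-\tilde{\mathcal K})\rho_o$.

\begin{lemma}\label{outer}
This equation has exactly one integrable solution $\delta$. It is continuous on $(0,1]$ and satisfies
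\begin{equation}
|\delta(u)|\le Cu^{-3/2}\int_0^ux^{1/2}|\Delta|\rho_o\,dx,\label{point}
\end{equation}
where $C$ depends only on the metrics and on $p$. For every nonincreasing $W\ge0$ and every $x_0\le1$,
\begin{equation}
\int_0^{x_0}W|\delta|\,dx\le2C\int_0^{x_0}W|\Delta|\rho_o\,dx.\label{hardy}
\end{equation}
\end{lemma}

\begin{proof}
For $E=u^{3/2}\delta$ the equation is
\begin{equation}
E(u)+\int_0^u\frac{\Phi(\tilde v_o^2,x/u)}{x}E(x)\,dx=\int_0^ux^{1/2}\big[\Phi(v_o^2,x/u)-\Phi(\tilde v_o^2,x/u)\big]\rho_o\,dx.\label{E}
\end{equation}
The outer velocities stay away from $1$. So the kernel on the left is $O(x^{-1/2})$ and the bracket on the right is $O(|\Delta|)$. Since $x^{-1/2}$ is integrable, the Neumann series gives a unique bounded solution $E$, which is continuous. Gronwall's inequality gives (\ref{point}). Exchanging the integrations and using $\int_x^{x_0}W(u)u^{-3/2}du\le2W(x)x^{-1/2}$ gives (\ref{hardy}). The choice $W=1$ shows that $\delta$ is integrable. Conversely, if $\delta$ is an integrable solution, then (\ref{E}) shows that $E$ is bounded.
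\end{proof}

Thus the exterior of the shadow fixes the emission outside the photon sphere for each trial metric. We next compare this emission with the light inside the shadow.

\subsection{The intensity inside the shadow}

The right side of (\ref{in}) is holomorphic in $b^2\in\mathbb C\setminus[1,\infty)$, since $\operatorname{Re}\sqrt{1-b^2x}>0$ there. The image therefore determines its value at $b=i/\epsilon$, for every $\epsilon>0$. We define
\begin{equation}
G(\epsilon)=\epsilon^{-p-1}I(i/\epsilon)=\sum_\sigma\int_0^1N(\epsilon,x,v_\sigma)\rho_\sigma\,dx,
\end{equation}
where
\begin{equation}
N=h^{-1}q^{-p},\qquad h=\sqrt{\epsilon^2+x},\qquad q=\epsilon+vh.
\end{equation}
For $0<x_0<1$, let $G_{\rm far}=\int_0^{x_0}N(\epsilon,x,v_o)\rho_o\,dx$ and $G_{\rm near}=G-G_{\rm far}$. The next two lemmas show that the near part is smooth at $\epsilon=0$, whereas a change of the metric at infinity makes the far part singular.

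\begin{lemma}\label{near}
$G_{\rm near}$ and each of its derivatives remain bounded as $\epsilon\downarrow0$.
\end{lemma}

\begin{proof}
For densities supported away from $x=0$, both $h$ and $q$ are bounded below, and we may differentiate under the integral. After a smooth cutoff, it remains to treat a smooth $\omega_i$ supported close to $x=0$. Then $Q_i=(1+\mathcal L_i)\omega_i$, extended by zero, is smooth and compactly supported on $[0,\infty)$. Eq.~(\ref{id2}) holds for negative $s$, so this emission contributes
\[
\int_0^\infty\frac{u^pQ_i(u)\,du}{\sqrt{\epsilon^2+u}\,\big(\epsilon+\sqrt{\epsilon^2+u}\big)^p}=2\int_0^1t^p\,Q_i(t^2+2\epsilon t)\,dt,
\]
where $t=\sqrt{\epsilon^2+u}-\epsilon$. The last integral is smooth for $\epsilon\ge0$.
\end{proof}

\begin{lemma}\label{far}
Suppose that $P=\tilde P$ and that (\ref{lead}) holds. For every integer $m\ge0$ there are $x_0,c>0$ such that, for all $\epsilon>0$,
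\begin{equation}
\operatorname{sgn}(\Delta_0)\,(-\partial_\epsilon)^m\big(G_{\rm far}-\tilde G_{\rm far}\big)\ \ge\ c\int_0^{x_0}\frac{x^{-1/4}|\Delta|\,\rho_o}{(\epsilon+x^{3/4})^{p+1+m}}\,dx.\label{key}
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_vN=-pq^{-p-1}$, we have
\begin{equation}
G_{\rm far}-\tilde G_{\rm far}=p\int_0^{x_0}\rho_o\int_{v_o}^{\tilde v_o}q^{-p-1}dv\,dx-\int_0^{x_0}N(\epsilon,x,\tilde v_o)\,\delta\,dx.\label{split}
\end{equation}
Every $v$ between $v_o$ and $\tilde v_o$ satisfies $v\asymp x^{1/4}$. From $\epsilon+v\sqrt x\le q\le2\epsilon+v\sqrt x$ we get $q\asymp\epsilon+x^{3/4}$. Also $q\le2h$, and by homogeneity $|\partial_\epsilon^kh^{\pm1}|\le C_kh^{\pm1-k}$. It follows that
\[
1\le\partial_\epsilon q\le1+v,\qquad|\partial_\epsilon^kq|\le C_k\,v\,q^{1-k}\quad(k\ge2),\qquad|\partial_\epsilon^kh^{-1}|\le C_k\,q^{-1-k}.
\]
The chain and product rules now give, uniformly in $\epsilon$ and $x$,
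\[
(-\partial_\epsilon)^mq^{-p-1}=(p+1)_m\,q^{-p-1-m}\big(1+O(v)\big),\qquad|\partial_\epsilon^mN|\le Cq^{-p-1-m}.
\]
These bounds justify differentiating (\ref{split}) under the integrals for $\epsilon>0$.

Let $J$ be the integral on the right of (\ref{key}). For small $x_0$, the difference $\tilde v_o-v_o$ has the sign of $\Delta_0$, and its size is comparable to $x^{-1/4}|\Delta|$. The first term of (\ref{split}) therefore contributes at least $c_1J$ to the left of (\ref{key}). For the second term we use (\ref{hardy}) with $W=(\epsilon+x^{3/4})^{-p-1-m}$. Its contribution is at most
\[
C_1\int_0^{x_0}W|\Delta|\rho_o\,dx\le C_1x_0^{1/4}J
\]
in absolute value. The constants $c_1$ and $C_1$ are independent of $\epsilon$ and of small $x_0$. We choose $x_0$ with $C_1x_0^{1/4}\le c_1/2$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}(c)]
Suppose that the images agree but the series of $A$ and $\tilde A$ differ. Then $P=\tilde P$ and $G_{\rm far}-\tilde G_{\rm far}=\tilde G_{\rm near}-G_{\rm near}$. By Lemma \ref{near}, the left side of (\ref{key}) stays bounded as $\epsilon\downarrow0$. Monotone convergence gives
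\[
\int_0^{x_0}x^{\kappa/2-1/4-3(p+1+m)/4}\rho_o\,dx<\infty\qquad\text{for every }m.
\]
Since $x\asymp r^{-2}$ and $\rho_o\,dx=A^pw\,|dr|$, all moments of $w$ are finite. So the image is not extended.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
The analytic functions $A$ and $\tilde A$ have the same Taylor series at $1/r=0$. They therefore agree on their common domain, and their outermost zeros coincide. Now $\Delta=0$, and Lemma \ref{outer} gives $\rho_o=\tilde\rho_o$. The equation $Q=\tilde Q$ reduces to $(1+\mathcal L_i)(\omega_i-\tilde\omega_i)=0$. This is a Volterra equation with bounded kernel, so $\omega_i=\tilde\omega_i$. Hence $w=\tilde w$.
\end{proof}

\subsection{Different black holes with the same image}

It remains to prove sufficiency in Theorem \ref{main}(b) and (c). We start from
\begin{equation}
w=e^{\Lambda V}w_0,\qquad w_0=e^{-r}\ \text{ for (b)},\qquad w_0=r^{-2}\ \text{ for (c)},
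\end{equation}
with a constant $\Lambda\ge0$. In both cases $\Delta\rho_o$ is flat at $x=0$, because one factor is flat and the derivatives of the other grow at most like powers of $1/x$. We solve the two equations in (\ref{equiv}) and then make the solution positive.

\emph{Outer branch.} Define $\tilde\rho_o=\rho_o+\delta$ by Lemma \ref{outer}, so that $P=\tilde P$. The bracket in (\ref{E}) is $\Delta$ times a smooth function of $v_o^2$, $\tilde v_o^2$ and $x/u$. Hence the right side of (\ref{E}) is flat. By (\ref{point}), $E=O(u^n)$ for all $n$. Differentiating (\ref{E}) expresses each derivative of $E$ through lower derivatives and integrals of $E$, with coefficients bounded by powers of $1/u$ and $1/x$. By induction, $\delta$ is smooth on $(0,1)$ and flat at $0$.

For positivity, note that $u^{3/2}\rho_o(u)\ge c\,w(r_o(u))$ and $x^{1/2}|\Delta|\rho_o\,dx\le Cr^{-2}w\,|dr|$. Since $w_0$ decreases, (\ref{point}) and H\"older's inequality give
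\begin{equation}
\frac{|\delta(u)|}{\rho_o(u)}\le C\int_{r_o(u)}^\infty e^{-\Lambda(u-V)}\frac{dr}{r^2}\le C\int_0^u\frac{e^{-\Lambda(u-x)}}{\sqrt{x(1-x)}}\,dx\le C\Lambda^{-1/3}.
\end{equation}
We fix $\Lambda$ so large that $\tilde\rho_o>0$.

\emph{Inner branch.} Put $D=\tilde\omega_i-\omega_i$. The condition $Q=\tilde Q$ is
\begin{equation}
(1+\tilde{\mathcal L}_i)D=(\mathcal L_i-\tilde{\mathcal L}_i)\omega_i+R,\qquad R=(\mathcal L_o-\tilde{\mathcal L}_o)\omega_o-(1+\tilde{\mathcal L}_o)(x^{-p}\delta).\label{D}
\end{equation}
The coefficients $f_n$ grow at most polynomially, so each derivative of $f$ is bounded by a power of $(1-\xi)^{-1}$. In the outer kernels $1-\xi\ge c\sqrt x$, and the difference of the two kernels contains a factor $\Delta$. Hence the integrands in $R$ and all their $u$-derivatives are $O(x^n)$ for every $n$, uniformly in $0\le u\le x$. The boundary terms at $x=u$ produced by differentiation are flat. So $R$ is smooth on $[0,1)$, and it is continuous on $[0,1]$. By the regularity of the inner kernels, (\ref{D}) has a unique solution $D$ with the same two properties.

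The operator $T=(1+\tilde{\mathcal L}_i)^{-1}(1+\mathcal L_i)$ is the identity plus a Volterra operator whose kernel is bounded by some $k>0$. Thus
\[
(Te^{-2kx})(u)\ge e^{-2ku}-k\int_u^\infty e^{-2kx}dx=\tfrac12e^{-2ku}.
\]
Adding $Ce^{-2kx}$ to $\omega_i$ and $C\,Te^{-2kx}$ to $\tilde\omega_i$ preserves $Q=\tilde Q$. Since $D$ is bounded, both inner densities are positive for large $C$.

\emph{Admissibility.} We recover $w$ and $\tilde w$ from the final densities by (\ref{dens}). They are positive, integrable and smooth near the horizons. On both branches $|V'|/\sqrt{1-x}\to\sqrt{2|V''(r_p)|}$ as $x\to1$. So an emissivity is continuous and positive at the photon sphere exactly when $\sqrt{1-x}\,\rho_\sigma$ has the same positive limit on both branches. This held for the starting densities, and all our corrections are bounded. Hence $w$ and $\tilde w$ are admissible, and by (\ref{equiv}) they give the same image. It is localized in case (b) and extended in case (c). This completes the proof of Theorem \ref{main}.

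\medskip
The same construction shows that analyticity in (d) is needed even for the image of $w=r^{-2}$ itself. Let $\tilde A=A+\tau\psi$, where $\psi$ is smooth with compact support in $(r_h,\infty)\setminus\{r_p\}$. For small $\tau$, (H1) and (H2) hold and $b_p$ is unchanged. Take $\Lambda=0$. Then $\delta$ vanishes near $x=0$, and both $\delta$ and $D$ are uniformly $O(\tau)$. So $\tilde w$ is positive without any change of $w$.

\section{Distinguishing the Bardeen black hole from the Schwarzschild black hole}

\subsection{Separation of the images}

At fixed $r$ and $M$, the Bardeen potential increases with $g$. For $g>0$ we thus have $b_p<3\sqrt3M$, and the Schwarzschild black hole with the same shadow has mass
\begin{equation}
\tilde M=\frac{b_p}{3\sqrt3}<M.
\end{equation}
It reproduces every static Bardeen image, with the emissivity (\ref{static}). By Theorem \ref{main}(d), an extended infalling Bardeen image is produced by no other analytic $A$. In particular, it fixes $M$ and $g$. The next result shows that the difference from Schwarzschild survives small errors in the image, and needs no regularity of the competing emissivity.

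\begin{theorem}\label{gap}
Let $I$ be an infalling image of a Bardeen black hole with $g>0$, and suppose that $\int r^{1+3p/2}w\,dr=\infty$. Then
\begin{equation}
\inf_{\tilde w\ge0}\int_0^\infty\frac{|I(b)-\tilde I(b)|}{1+b^2}\,db>0,
\end{equation}
where $\tilde I$ is the infalling intensity of the Schwarzschild black hole of mass $\tilde M$, and $\tilde w$ ranges over all nonnegative measurable functions.
\end{theorem}

For $p=3$ the hypothesis covers every tail $w\asymp r^{-n}$ with $1<n\le13/2$.

\begin{proof}
Suppose that a sequence of such intensities converges to $I$ in this norm. The kernel in (\ref{in}) is at least $2^{-p}$, so the measures $\tilde\rho_\sigma\,dx$ have bounded total mass. Along a subsequence they converge weakly to finite nonnegative measures on $[0,1]$. The kernel in (\ref{in}) is continuous in $x\in[0,1]$. The same is true of the kernel in (\ref{out}) after integration against a continuous function of $b$ with compact support in $(1,\infty)$. Hence the limiting measures produce $I$ almost everywhere.

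Lemma \ref{id} applies equally to measures. Injectivity of the Abel transform gives $\tilde\rho_o+\tilde{\mathcal K}\tilde\rho_o=P$ on $[0,1)$. Both $P$ and $\tilde{\mathcal K}\tilde\rho_o$ are functions, so the limiting outer measure has an integrable density there. Lemmas \ref{outer} and \ref{far} therefore apply, with $\kappa=1$ and $\Delta_0=2(\tilde M-M)<0$. Taking $m=0$, we find
\[
\liminf_{\epsilon\downarrow0}\big(\tilde G_{\rm far}-G_{\rm far}\big)\ge c\int_0^{x_0}x^{-(3p+2)/4}\rho_o\,dx=\infty.
\]
On the other hand, $\tilde G=G$ and $\tilde G_{\rm near}\ge0$ give $\tilde G_{\rm far}-G_{\rm far}\le G_{\rm near}$. This is bounded by Lemma \ref{near}, a contradiction.
\end{proof}

\subsection{The mass from the observed intensity}

For the usual emission law the mass can be written explicitly. Let $p=3$ and $w=w_\infty r^{-2}\big(1+O(1/r)\big)$ with $w_\infty>0$. With $y=\sqrt x$ we have $\rho_o\,dx=w_\infty(1+O(y))\,dy$ and $v_o=\sqrt{2My}\,(1+O(y))$. Eq.~(\ref{out}) then gives $bI(b)\to\pi w_\infty$ as $b\to\infty$. By Lemma \ref{near},
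\[
\epsilon^{-1}I(i/\epsilon)=\int_0^{x_0}\frac{\rho_o\,dx}{h\,(1+v_oh/\epsilon)^3}+O(\epsilon^3).
\]

We split the integral at $y_1=\epsilon^{5/6}$. For $y<y_1$ we have $v_oh/\epsilon=O(\epsilon^{1/4})$, and this part contributes $w_\infty\ln(2y_1/\epsilon)+o(1)$. For $y>y_1$ we have $h=y\big(1+O(\epsilon^{1/3})\big)$. With $\tau=\sqrt{2M}\,y^{3/2}/\epsilon$, this part contributes
\[
\frac{2w_\infty}3\int_{\tau(y_1)}^\infty\frac{d\tau}{\tau(1+\tau)^3}+o(1)=-\frac{2w_\infty}{3}\left(\ln\tau(y_1)+\frac32\right)+o(1).
\]
The sum is $\frac13w_\infty\big[\ln\big(4/(M\epsilon)\big)-3\big]+o(1)$. Therefore
\begin{equation}
M=\lim_{\eta\to\infty}4\eta\,\exp\left[-3-\frac{3\eta\,I(i\eta)}{w_\infty}\right],\qquad w_\infty=\lim_{b\to\infty}\frac{b\,I(b)}{\pi}.\label{mass}
\end{equation}
This formula holds for every metric satisfying (H1) and (H2), and it does not involve the emissivity at finite radius. For the Bardeen family, $b_p/M$ is strictly decreasing in $g/M$. So (\ref{mass}) and the shadow radius together give the monopole charge.

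\section{Conclusions and discussions}

We have classified the pairs of static spherical black holes that can share an image of spherical accretion when the emissivity is free. Static emission determines only the shadow radius. The differences in static luminosity between the Bardeen and Schwarzschild black holes are therefore a test of the metric only if the emission law is known. Extended infalling emission also determines every coefficient of the expansion of $A$ at infinity. For analytic metrics it determines $A$ and $j\sqrt{AB}$ down to the horizon, and these are the only functions on which the image depends. When $AB=1$, it determines the whole exterior metric and the emissivity $j$.

The reason is that the distant gas is seen in two ways. Rays outside the shadow fix how much it emits. Rays inside the shadow cross it only outwards, and so record its Doppler dimming at first order in the velocity. Lemmas \ref{near} and \ref{far} show that regular emission near the black hole cannot imitate a power-law change in this dimming.

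These results concern an idealized model. We assumed transparent matter in free fall from rest, a known exponent $p$, and a nonextremal horizon. Thin disks were not treated. As in \cite{He}, light follows the null geodesics of the background metric; Bardeen images in nonlinear electrodynamics are studied in \cite{Feng}. The reconstruction uses analytic continuation, so we expect it to be very sensitive to noise, and Theorem \ref{gap} gives no numerical value for the separation. Quantitative estimates at finite resolution remain to be found.

\end{document}
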